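# Characterization, Identifiability and Convergence of Multivariate Archimax Copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $d$-dimensional Archimax copula is built from a generator $\psi$ and a stable tail dependence function $\ell$. It is known that $d$-monotonicity of $\psi$ is sufficient, but not necessary, for this construction to yield a copula. We give a necessary and sufficient condition, valid in every dimension and without smoothness assumptions. It depends on $\ell$ only through a compact set of probability vectors, which describes how many shocks produce a min-stable random vector. The order of the condition equals the tropical rank of the support of the spectral measure. For max-linear models of tropical rank $\rho$ it reduces to $\rho$-monotonicity, and deciding whether a given pair yields a copula is coNP-complete. We also prove that replacing $\ell$ by an arbitrary homogeneous function produces no new copulas, and we characterize the Archimax class by two functional equations. Finally, we establish identifiability in all dimensions and show that uniform convergence is equivalent to weak convergence of the conditional distributions given one coordinate. The equivalence fails for two conditioning coordinates.

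## 1. Introduction

The limiting dependence structure of componentwise maxima is described by a stable tail dependence function (stdf) $\ell$. Archimax copulas model data that have not yet reached this limit. They distort $\ell$ by an Archimedean generator $\psi$ with pseudo-inverse $\varphi$:

$$C_{\psi,\ell}(u)=\psi\big(\ell(\varphi(u_1),\dots,\varphi(u_d))\big).\tag{1}$$

The bivariate family is due to Capéraà, Fougères and Genest [1]. Mesiar and Jágr [19] proposed (1) for general $d$ and asked when it is a copula.

For $\ell(x)=x_1+\dots+x_d$, the theorem of McNeil and Nešlehová [18] gives the answer: $\psi$ has to be $d$-monotone. Charpentier, Fougères, Genest and Nešlehová [2] proved that $d$-monotonicity suffices for every $\ell$, and showed by example that it is not necessary. Related results describe the functions that operate on *all* multivariate distribution functions [21]. Recent constructions and algorithms work under the sufficient condition [4, 20]. To our knowledge, no necessary and sufficient condition for general $\ell$ has been found.

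The structure of the class is also well understood only for $d=2$. In that case Dietrich and Trutschnig [7] determined all pairs that represent a given copula, and proved that uniform and weak conditional convergence coincide. They used these facts to construct estimators that are consistent under uniform integrability assumptions. For $d\ge3$, identifiability was studied in [3] for regularly varying generators. Results for the Archimedean and extreme-value subclasses can be found in [6, 15, 16].

The main goal of this paper is a complete answer to the question of Mesiar and Jágr. Let $Y$ have survival function $e^{-\ell}$. It is the componentwise minimum of a Poisson process of shocks, and we let $N$ be the number of shocks that contribute to this minimum. Theorem 1 states that (1) is a copula if and only if

$$\sum_{k=1}^d p_k\,\frac{(-r)^k\psi^{(k)}(r)}{(k-1)!}\ge0$$

holds, in the sense of distributions, for every conditional law $p$ of $N$ given the direction of $Y$. The proof also yields a stochastic representation and the Kendall distribution function of every Archimax copula.

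The largest value $\rho$ of $N$ turns out to be a tropical rank (Theorem 2). It is $\rho$, rather than $d$, that governs the monotonicity of the generator. Every $\rho$-monotone generator yields a copula, and every generator that yields a copula is $\rho$-monotone after a power transformation. We determine exactly when this transformation can be omitted (Theorem 3). In particular, $d$-monotonicity is necessary for nondegenerate extremal-$t$ models and never necessary for nondegenerate Hüsler–Reiss models. For every $d\geq 3$ there are also Archimax copulas with positive density that cannot be obtained from [2] under any parametrization.

The transformed Pickands functions of [7] need not be convex. This suggests allowing arbitrary homogeneous functions $\ell$ in (1). We show that doing so does not enlarge the class (Theorem 4). This result leads to a description of all representations of an Archimax copula (Theorem 5), to an intrinsic characterization analogous to max-stability (Theorem 6), and to the multivariate convergence theorem (Theorem 7).

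Section 2 fixes notation. Section 3 proves the characterization, and Section 4 relates it to monotonicity and tropical rank. Section 5 treats identifiability, and Section 6 convergence and estimation. Two longer arguments are given in the appendices.

## 2. Notation and preliminaries

### 2.1. General notation and conventions

Throughout, $d\ge2$ and operations on vectors are componentwise. We write $e_1,\dots,e_d$ for the unit vectors, $\Delta$ for the set of probability vectors in $\mathbb R^d$, $M$ for the minimum copula and $d_\infty$ for the uniform metric. The Kendall distribution function $F^K_C$ of a copula $C$ is the distribution function of $C(U)$ for $U\sim C$.

For a continuous function $F$ on $(0,\infty)^d$ and a box $(a,b]$ with vertices $v$, put

$$V_F(a,b]=\sum_v(-1)^{\#\{i:\,v_i=b_i\}}F(v).$$

We call $F$ *$d$-decreasing* if all these volumes are non-negative. Equivalently, $(-1)^d\partial_1\cdots\partial_dF\geq 0$ as a distribution.

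A *generator* is a continuous non-increasing function $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\psi(\infty)=0$ that is strictly decreasing where it is positive. Convexity is not assumed. Its pseudo-inverse is $\varphi(u)=\inf\{r\in[0,\infty]:\psi(r)=u\}$.

Derivatives of generators are taken in the sense of distributions on $(0,\infty)$. We write $\Psi_k$ for the set of *$k$-monotone* generators, that is, those with $(-1)^j\psi^{(j)}\ge0$ for all $j\le k$. With $D=-r\,\mathrm d/\mathrm dr$, define

$$\mathcal L_kh=\frac{(-r)^kh^{(k)}}{(k-1)!}=\frac{D(D+1)\cdots(D+k-1)h}{(k-1)!},\qquad \mathcal L_p=\sum_{k=1}^dp_k\mathcal L_k\quad(p\in\Delta).$$

Let $\eta_\varepsilon$ be a smooth probability density supported in $[-\varepsilon,\varepsilon]$, and set

$$\psi_\varepsilon(r)=\int\psi(re^t)\,\eta_\varepsilon(t)\,\mathrm dt.$$

In the variable $\log r$ this is a convolution, and $\mathcal L_p$ has constant coefficients. Hence $\mathcal L_p\psi\ge0$ if and only if $\mathcal L_p\psi_\varepsilon\ge0$ for all $\varepsilon>0$.

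The single inequality $\mathcal L_k\psi\ge0$ already implies $\psi\in\Psi_k$. Indeed, for $k\geq 2$ it makes $(-1)^{k-1}\psi_\varepsilon^{(k-1)}$ non-increasing. The limit of this function at infinity is $0$ because $\psi_\varepsilon$ is bounded. So the function is non-negative, and induction applies.

### 2.2. Preliminaries on extreme-value and Archimax copulas

A *gauge* is a continuous, componentwise non-decreasing function $\ell:[0,\infty)^d\to[0,\infty)$ with $\ell(cx)=c\ell(x)$ for $c>0$ and $\ell(e_i)=1$ for all $i$. Thus $\ell(x)\ge\max_ix_i$. A gauge is an *stdf* if

$$\ell(x)=\mathbb E\max_i x_iW_i$$

for a random vector $W\ge0$ with $\mathbb EW_i=1$ for all $i$. We call the law $\vartheta$ of any such $W$ a *spectral measure* of $\ell$. Every stdf is convex, and a gauge $\ell$ is an stdf if and only if $e^{-\ell}$ is a survival function [14].

For a gauge $\ell$, let $\Psi(\ell)$ be the set of generators for which (1), extended by $0$ when some $u_i=0$, is a copula. We have $\psi(\ell(x))=C_{\psi,\ell}(\psi(x))$. The function $\psi\circ\ell$ is continuous, equals $1$ at the origin, and tends to $0$ when any coordinate tends to infinity. By Sklar's theorem,

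$$\psi\in\Psi(\ell)\iff\psi\circ\ell\text{ is $d$-decreasing}.$$

In this case $\psi\circ\ell$ is the survival function of a random vector $X$ in $(0,\infty)^d$, and $\psi(X)\sim C_{\psi,\ell}$. As in [3, 4], the class $\mathcal C^d_{am}$ of *Archimax copulas* consists of all $C_{\psi,\ell}$ with $\ell$ an stdf and $\psi\in\Psi(\ell)$.

For $\alpha>0$ we use the power transformations of [3, 7]:

$$(\psi)_\alpha(r)=\psi(r^\alpha),\qquad(\ell)_\alpha(x)=\ell(x^\alpha)^{1/\alpha}.$$

For all $c,\alpha>0$, the generator $r\mapsto\psi(cr^\alpha)$ and the gauge $(\ell)_\alpha$ give the same function (1) as $\psi$ and $\ell$.

## 3. Characterizing multivariate Archimax copulas

Fix an stdf $\ell$ with spectral measure $\vartheta$. Consider a Poisson process on $(0,\infty)\times[0,\infty)^d$ with intensity $\mathrm dt\,\vartheta(\mathrm dw)$. We regard a point $(t,w)$ as a shock that hits coordinate $i$ at time $t/w_i\in(0,\infty]$. Let $Y_i$ be the first time at which coordinate $i$ is hit.

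The set of shocks that hit some coordinate $i$ by time $x_i$ has measure $\ell(x)$, so $\mathbb P(Y>x)=e^{-\ell(x)}$. The finite hitting times of a fixed coordinate form a unit-rate Poisson process. Hence each $Y_i$ is almost surely attained by exactly one shock, which *wins* coordinate $i$. The resulting partition of the coordinates is the hitting scenario of [8, 9, 24].

Let $N$ be the number of distinct winners and put $S=Y/\ell(Y)$. Define

$$\nu_k(B)=\mathbb P(N=k,\ S\in B),\qquad\nu=\sum_k\nu_k,\qquad p_k(s)=\frac{\mathrm d\nu_k}{\mathrm d\nu}(s)=\mathbb P(N=k\mid S=s).$$

The *profile* $\mathcal P_\ell\subseteq\Delta$ is the support of the law of the random vector $p(S)$. The *rank* of $\ell$ is

$$\rho=\rho(\ell)=\max\{k:\mathbb P(N=k)>0\}.$$

**Theorem 1.** *For every stdf $\ell$ and every generator $\psi$, the following assertions are equivalent:*

1. *$C_{\psi,\ell}$ is a copula.*
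2. *$\mathcal L_p\psi\ge0$ on $(0,\infty)$ for every $p\in\mathcal P_\ell$.*

We prepare the proof with two lemmas. The gamma mixture in the first one is known for $d=2$ [12] and for the logistic model [23].

**Lemma 1.** *Given $N=k$, the variable $\ell(Y)$ is independent of $S$ and has density $r^{k-1}e^{-r}/(k-1)!$. The measures $\nu_k$ do not depend on the choice of $\vartheta$.*

*Proof.* For $k$ shocks $(t_j,w^j)$ put $y_i=\min_jt_j/w^j_i$. Let $E_k$ be the set of $k$-tuples for which every $y_i$ is finite and attained exactly once, and every shock attains some $y_i$. A tuple of points of the process lists the winners precisely when it lies in $E_k$ and no other shock hits any coordinate $i$ by time $y_i$. The multivariate Mecke equation [17, Theorem 4.4] therefore gives

$$\mathbb P(N=k,\ Y\in\mathrm dy)=e^{-\ell(y)}m_k(\mathrm dy).\tag{2}$$

Here $m_k$ is the image under $y$ of the measure $\frac1{k!}\mathbf 1_{E_k}\prod_j\mathrm dt_j\,\vartheta(\mathrm dw^j)$.

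Multiplying all $t_j$ by $c>0$ preserves $E_k$ and multiplies $y$ by $c$. Thus $m_k(cA)=c^km_k(A)$. By (2), $m_k$ is finite on $\{\ell\le1\}$. In the coordinates $r=\ell(y)$ and $s=y/r$, it is consequently the product of $r^{k-1}\mathrm dr$ and a finite measure. Integrating (2) over $r$ identifies this measure:

$$m_k(\mathrm dr,\mathrm ds)=\frac{r^{k-1}}{(k-1)!}\,\mathrm dr\,\nu_k(\mathrm ds).\tag{3}$$

This proves the first claim. For every $\lambda>0$, the vector $Y/\lambda$ has law

$$e^{-\lambda\ell}\sum_k\lambda^km_k.\tag{4}$$

These laws depend only on $\ell$, so comparing coefficients of $\lambda^k$ proves the second claim. ∎

**Lemma 2.** *For every $h\in C^d(0,\infty)$ and all $a<b$ in $(0,\infty)^d$,*

$$V_{h\circ\ell}(a,b]=\iint\mathbf 1_{(a,b]}(rs)\,\mathcal L_{p(s)}h(r)\,\frac{\mathrm dr}r\,\nu(\mathrm ds).\tag{5}$$

*Proof.* For $h(r)=e^{-\lambda r}$, both sides equal $\mathbb P(Y/\lambda\in(a,b])$ by (3) and (4). Both sides are continuous linear functionals of $h\in C^d(J)$, where $J=[\ell(a),\ell(b)]$. The span of the functions $e^{-nr}$, $n\geq1$, is dense in $C^d(J)$, by the Weierstrass theorem in the variable $e^{-r}$. ∎

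*Proof of Theorem 1.* First let $h$ be smooth. By Lemma 2, $h\circ\ell$ is $d$-decreasing if and only if $\mathcal L_{p(s)}h(r)\ge0$ for almost every $(r,s)$. By continuity in $r$, this means that $p(S)$ almost surely belongs to the closed set $\{p\in\Delta:\mathcal L_ph\ge0\}$. Equivalently, this set contains $\mathcal P_\ell$.

Now let $\psi$ be a generator. By homogeneity, $\psi_\varepsilon\circ\ell$ is a mixture of dilations of $\psi\circ\ell$, and it converges pointwise to $\psi\circ\ell$ as $\varepsilon\to0$. So $\psi\circ\ell$ is $d$-decreasing if and only if every $\psi_\varepsilon\circ\ell$ is. By the first step, this holds if and only if $\mathcal L_p\psi_\varepsilon\ge0$ for all $\varepsilon>0$ and all $p\in\mathcal P_\ell$. This is equivalent to assertion 2. ∎

**Remark 1.** If $\ell$ is smooth on $(0,\infty)^d$, the profile is explicit. Comparing (4) with Faà di Bruno's formula for $e^{-\lambda\ell}$ shows that $m_k$ has density

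$$b_k=\sum_{|\pi|=k}\ \prod_{B\in\pi}(-1)^{|B|-1}\partial_B\ell.$$

The sum runs over the partitions of $\{1,\dots,d\}$ into $k$ blocks, and $\partial_B=\prod_{i\in B}\partial_i$. By (3), $p_k(s)$ is proportional to $(k-1)!\,b_k(s)$. For $\ell(x)=\sum_ix_i$ we get $\mathcal P_\ell=\{e_d\}$ and recover the theorem of [18].

The next corollary extends the bivariate representation in [1] to all of $\mathcal C^d_{am}$.

**Corollary 1.** *Let $\psi\in\Psi(\ell)$. Then $\psi^{(\rho)}$ is a signed Radon measure on $(0,\infty)$. For $k\le\rho$, use left-continuous versions of the derivatives to define*

$$G_k\psi(r)=\sum_{j=0}^{k-1}\frac{(-r)^j\psi^{(j)}(r)}{j!}.$$

*If $X$ has survival function $\psi\circ\ell$, then $X/\ell(X)$ has law $\nu$, and for all $r>0$ and Borel sets $B$,*

$$\mathbb P\big(\ell(X)\ge r,\ X/\ell(X)\in B\big)=\sum_{k\le\rho}\nu_k(B)\,G_k\psi(r).\tag{6}$$

*In particular, $F^K_{C_{\psi,\ell}}(t)=\sum_{k\le\rho}\mathbb P(N=k)\,G_k\psi(\varphi(t))$ for $t\in(0,1)$.*

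*Proof.* The law $\bar p=\mathbb E\,p(S)$ of $N$ lies in the convex hull of $\mathcal P_\ell$. So $\mathcal L_{\bar p}\psi$ is non-negative and hence a Radon measure. In the variable $\log r$, the operator $\mathcal L_{\bar p}$ has constant coefficients and order exactly $\rho$. Integrating $\rho-j$ times expresses the $j$-th derivative through a Radon measure, lower derivatives and primitives. Induction on $j\le\rho$ gives the first claim.

Let $Z_\varepsilon$ have density $\eta_\varepsilon$ and be independent of $X$. Then $e^{-Z_\varepsilon}X$ has survival function $\psi_\varepsilon\circ\ell$ and the same direction as $X$. For $j\ge1$, the function $r^j\psi_\varepsilon^{(j)}(r)$ is a convolution in $\log r$ of $\psi$ with a test function of integral zero. It therefore vanishes at $0$ and at $\infty$, so $G_k\psi_\varepsilon(0+)=1$ and $G_k\psi_\varepsilon(\infty)=0$.

Since $(G_kh)'=-\mathcal L_kh/r$, Lemma 2 yields (6) for $e^{-Z_\varepsilon}X$ and $\psi_\varepsilon$. Letting $r\to0$ identifies the law of the direction. Letting $\varepsilon\to0$ gives (6) for all but countably many $r$, and left-continuity gives it for all $r$. Finally, $C_{\psi,\ell}(\psi(X))\le t$ if and only if $\ell(X)\ge\varphi(t)$. ∎

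For $d=2$ we have $\mathbb P(N=1)=\tau$, Kendall's tau of the extreme-value copula with stdf $\ell$ [9]. Corollary 1 then becomes the formula of [1]:

$$F^K_{C_{\psi,\ell}}(t)=t-(1-\tau)\,\varphi(t)\,\psi'(\varphi(t)).\tag{7}$$

The last term is read as $0$ if $\tau=1$.

**Corollary 2.** *Let $d=2$, $\rho(\ell)=2$ and $\alpha=\max\{p_2:p\in\mathcal P_\ell\}$. Then $\psi\in\Psi(\ell)$ if and only if $(\psi)_\alpha$ is convex. Moreover, $(\ell)_\alpha$ is an stdf. Thus $\mathcal C^2_{am}$ is the class studied in [1, 7].*

*Proof.* Here $\mathcal L_p=D+p_2D^2$. Since $D\psi\ge0$, the inequality with $p_2=\alpha$ implies all the others. It is equivalent to $D(D+1)(\psi)_\alpha\ge0$, that is, to convexity of $(\psi)_\alpha$. Taking $\psi(r)=\exp(-r^{1/\alpha})$ shows that $\exp(-(\ell)_\alpha)$ is a survival function. The excluded case $\rho(\ell)=1$ means $\tau=1$ and yields only $M$. ∎

## 4. Monotonicity and tropical rank

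A non-negative square matrix $(a_{ij})$ is *tropically nonsingular* if $\max_\sigma\prod_ia_{i\sigma(i)}$ is positive and attained by exactly one permutation $\sigma$. The *tropical rank* of a set $E\subseteq[0,\infty)^d$ is the largest $k$ such that some $k$ vectors of $E$, restricted to some $k$ coordinates, form such a matrix. After taking logarithms, this is the rank studied in [5].

**Theorem 2.** *The rank $\rho(\ell)$ equals the tropical rank of $\operatorname{supp}\vartheta$.*

*Proof.* Almost surely, all marks of the Poisson process lie in $\operatorname{supp}\vartheta$. Suppose there are $k$ winners $(t_j,w^j)$, and relabel the coordinates so that shock $i$ wins coordinate $i$. Then

$$w^i_i/t_i>0\quad\text{and}\quad w^i_i/t_i>w^j_i/t_j\qquad(i,j\le k,\ j\ne i).\tag{8}$$

Multiplying these inequalities gives $\prod_iw^i_i>\prod_iw_i^{\sigma(i)}$ for every $\sigma\ne\mathrm{id}$. So the tropical rank is at least $\rho$.

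Conversely, suppose that $w^1,\dots,w^k\in\operatorname{supp}\vartheta$ form a nonsingular matrix on the first $k$ coordinates, with the identity as optimal permutation. Give the directed edge $i\to j$, $i\neq j$, the weight $\theta w^j_i/w^i_i$, and multiply weights along paths. By nonsingularity, we can choose $\theta>1$ so that every cycle has weight less than $1$.

Let $t_j\ge1$ be the largest weight of a path ending in $j$, where the empty path has weight $1$. The maximum exists because deleting a cycle does not decrease the weight. Appending an edge shows $t_j\ge\theta t_iw^j_i/w^i_i$, which implies (8).

The inequalities (8) persist on small disjoint neighbourhoods $O_j$ of the points $(t_j,w^j)$, and each $O_j$ has positive intensity. For large $T$, the set $\{(t,w):t\le T\max_iw_i\}$ contains all $O_j$, and $t/w_j<T$ on $O_j$. This set has finite intensity. With positive probability it therefore contains exactly one shock in each $O_j$ and no other shock. All remaining shocks hit only after time $T$. On this event $N\ge k$. ∎

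**Theorem 3.** *Let $\ell$ be an stdf of rank $\rho$.*

1. *$\Psi_\rho\subseteq\Psi(\ell)$.*
2. *There is $\alpha\in(0,1]$, depending only on $\ell$, such that $(\psi)_\alpha\in\Psi_\rho$ for every $\psi\in\Psi(\ell)$.*
3. *$\Psi(\ell)=\Psi_\rho$ if and only if $e_\rho\in\mathcal P_\ell$.*
4. *If $\vartheta$ is discrete, then $\Psi(\ell)=\Psi_\rho$.*
5. *If $\mathbb P(W_i>0,\ W_{i+1}=\dots=W_d=0)>0$ for every $i<d$, then $\Psi(\ell)=\Psi_d$.*

*Proof.* 1. Every $p\in\mathcal P_\ell$ has $p_k=0$ for $k>\rho$, so Theorem 1 applies.

2. Let $N_m$ count the winners of the first $m$ coordinates. Since $N_1=1$ and $N_m\le N_{m+1}\le N_m+1$, every $j\le\rho$ is the rank of some margin of $\ell$. Apply Theorem 1 to this margin and average over its profile. This gives a monic polynomial $Q_j$ of degree $j$ with $Q_j(0)=0$ such that $Q_j(D)\psi\ge0$ for all $\psi\in\Psi(\ell)$. For $j=1$ we take $Q_1(z)=z$.

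Put $\beta=1/\alpha$. The inequality $\mathcal L_\rho(\psi)_\alpha\ge0$ is equivalent to $P(D)\psi\ge0$, where

$$P(z)=z(z+\beta)\cdots\big(z+(\rho-1)\beta\big)=\sum_{j=1}^\rho c_j\beta^{\rho-j}z^j,\qquad c_j>0.$$

The change of basis from $(z^j)$ to $(Q_j)$ is triangular with unit diagonal. So the coefficient of $Q_j$ in $P$ is $c_j\beta^{\rho-j}(1+O(1/\beta))$. All these coefficients are positive for large $\beta$.

3. If $e_\rho\in\mathcal P_\ell$, then $\mathcal L_\rho\psi\geq0$, and hence $\psi\in\Psi_\rho$, for every $\psi\in\Psi(\ell)$.

For the converse we prove slightly more. Suppose $\rho\le k\le d$ and $e_k\notin\mathcal P_\ell$. Then $k\ge2$, and by compactness $p_1+\dots+p_{k-1}$ is bounded away from $0$ on $\mathcal P_\ell$. Fix a non-zero $\chi\in C_c^\infty(0,1)$ and let

$$\psi(r)=(1-r)_+^{k-1}+\chi(r)/n.\tag{9}$$

The first summand is $k$-monotone, and its image under $\mathcal L_j$ is strictly positive on $(0,1)$ for $j<k$. Its image under $\mathcal L_p$ is therefore bounded away from $0$ on $\operatorname{supp}\chi$, uniformly in $p\in\mathcal P_\ell$. So $\psi$ is a generator in $\Psi(\ell)$ for all large $n$. However, $\psi^{(k)}=\chi^{(k)}/n$ changes sign on $(0,1)$, so $\psi\notin\Psi_k$.

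4. We use a dimension argument; compare [24]. On $\{N=k\}$ we have $Y=\sum_{j\le k}t_jv^j$, where $v^j_i=1/w^j_i$ if shock $j$ wins coordinate $i$ and $v^j_i=0$ otherwise. The vectors $v^j$ have disjoint supports, so they span a subspace of dimension $k$. Only countably many such subspaces occur. Let $H_k$ be their union.

By its definition, $m_k$ is a sum of measures that are absolutely continuous on these subspaces. It is thus concentrated on the cone $H_k\setminus\bigcup_{j<k}H_j$. These cones are disjoint, so $N$ is almost surely a function of $S$. Hence $p(S)=e_N$, and assertion 3 applies.

5. Let $h$ be smooth with $h\circ\ell$ $d$-decreasing. For $\delta>0$, the function $x'\mapsto h(\ell(0,x'))-h(\ell(\delta,x'))$ is $(d-1)$-decreasing on $(0,\infty)^{d-1}$. As $\delta\downarrow0$,

$$\frac{\ell(\delta,x')-\ell(0,x')}\delta=\mathbb E\Big(W_1-\frac1\delta\max_{j\ge2}x_jW_j\Big)_+\longrightarrow\mathbb E\big[W_1\mathbf 1_{\{W_2=\dots=W_d=0\}}\big]>0.$$

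Hence $(-h')\circ\ell(0,\cdot)$ is $(d-1)$-decreasing. After $d-1$ such steps we find that $(-1)^{d-1}h^{(d-1)}$ is non-increasing. Taking $h=\psi_\varepsilon$ gives $\Psi(\ell)\subseteq\Psi_d$, and assertion 1 gives the reverse inclusion. ∎

**Corollary 3.** *Let $(a_{ij})$ be a non-negative $d\times m$ matrix with row sums $1$, and let $\ell(x)=\sum_j\max_ia_{ij}x_i$. Then $C_{\psi,\ell}$ is a copula if and only if $\psi$ is $\rho$-monotone, where $\rho$ is the tropical rank of the matrix. Given a rational matrix of this kind and an integer $k\ge2$, it is coNP-complete to decide whether $\psi(r)=(1-r)_+^{k-1}$ yields a copula.*

*Proof.* Take $W$ to be $m$ times a uniformly chosen column. The first claim follows from Theorems 2 and 3.

The given generator fails exactly when $\rho>k$. A submatrix together with a rational solution of the linear inequalities $t_jw_i^i>t_iw_i^j$, $t_j>0$, certifies this. So the problem is in coNP.

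For hardness, normalize the rows of the biadjacency matrix of a bipartite graph without isolated vertices. A square submatrix is tropically nonsingular if and only if the corresponding induced subgraph has exactly one perfect matching. Thus $\rho$ is the largest size of a uniquely restricted matching. Deciding whether this size exceeds a given integer is NP-complete for bipartite graphs [13]. ∎

**Example 1.** Let $\ell(x)=\frac1{d-1}\sum_j\max_{i\ne j}x_i$. The matrix has ordinary rank $d$. However, the earliest shock wins all coordinates but one, so $N=2$. In every dimension, $\Psi(\ell)$ is therefore the set of all convex generators.

**Example 2.** In the extremal-$t$ model, $W_i$ is proportional to a power of $(Z_i)_+$ for a nondegenerate centred Gaussian vector $Z$. Assertion 5 of Theorem 3 shows that $d$-monotonicity is necessary and sufficient. The same holds for asymmetric logistic and Marshall–Olkin models with positive weights on all singletons. In contrast, every nondegenerate Hüsler–Reiss stdf admits generators that are not $d$-monotone; see Appendix B.

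**Remark 2.** In the sense of Baire category, $d$-monotonicity is typically necessary. If $\Psi(\ell)\ne\Psi_d$, then $e_d\notin\mathcal P_\ell$, so $\Psi(\ell)$ contains one of the countably many generators (9) with $k=d$. The stdfs that admit a fixed one of these form a closed set under locally uniform convergence. By assertion 5, this set misses the dense family of stdfs $(1-\delta)\ell(x)+\delta\sum_ix_i$, $0<\delta<1$.

## 5. Identifiability in $\mathcal C^d_{am}$

We first show that general gauges yield no further copulas. No tail condition is imposed on the generator.

**Theorem 4.** *Let $\ell$ be a gauge and $\psi\in\Psi(\ell)$. Then $(\ell)_\alpha$ is an stdf for all sufficiently large $\alpha$. In particular, $C_{\psi,\ell}\in\mathcal C^d_{am}$. If $\ell_n$ are gauges and $\psi_n\in\Psi(\ell_n)$ converge pointwise to a generator, then the threshold for $\alpha$ can be chosen independently of $n$.*

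*Proof.* See Appendix A. ∎

As in [7], we normalize the generator through the Kendall distribution function. For a $d$-dimensional copula $C$, let $F^*_C$ be the average of the Kendall distribution functions of its $\binom d2$ bivariate margins. Consider the condition

$$F_C^*(t-)>t\qquad\text{for all }t\in(0,1).\tag{10}$$

Under (10), the function $F^*_C(t)-t$ is bounded away from $0$ on compact subsets of $(0,1)$. Following Genest and Rivest [11], we then define

$$\varphi_C(t)=\exp\left(\int_{1/2}^t\frac{\mathrm ds}{s-F^*_C(s)}\right).\tag{11}$$

This function is strictly decreasing, and $\varphi_C(1-)=0$ because $F_C^*\le1$. It is convex: since $F^*_C$ is non-decreasing, replacing it by the constant $F^*_C(t_0)$ in the integral from $t_0$ to $t$ produces a supporting line at $t_0$. Hence $\varphi_C$ is the pseudo-inverse of a convex generator $\psi_C$ with $\psi_C(1)=1/2$.

**Theorem 5.** *Every $C\in\mathcal C^d_{am}\setminus\{M\}$ satisfies (10), and there is a unique gauge $\ell_C$ with $C=C_{\psi_C,\ell_C}$. A generator $\psi$ and a gauge $\ell$ satisfy $C=C_{\psi,\ell}$ if and only if there are $c,\alpha>0$ with*

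$$\psi(r)=\psi_C(cr^\alpha)\quad\text{and}\quad\ell=(\ell_C)_\alpha.$$

*Proof.* Suppose $C=C_{\psi,\ell}$. By Theorem 4, we may assume after a power transformation that $\ell$ is an stdf. Averaging (7) over all pairs gives

$$F^*_C(t)=t-\kappa\,\varphi(t)\psi'(\varphi(t)),$$

where $\kappa$ is the average of the numbers $1-\tau_{ij}$. If $\kappa=0$, all pairs are comonotone and $C=M$. So $\kappa>0$ and $\rho(\ell)\ge2$.

By Theorem 3, some power transform of $\psi$ is convex. On compact subsets of $(0,\varphi(0))$, the function $\psi$ is therefore Lipschitz and $-\psi'$ is bounded away from $0$. This proves (10). It also shows that $\log\varphi$ is locally Lipschitz on $(0,1)$, with derivative $\kappa/(t-F^*_C(t))$ almost everywhere. Hence $\varphi=\varphi(1/2)\,\varphi_C^\kappa$. So $\psi$ has the stated form with $\alpha=1/\kappa$, and $C=C_{\psi_C,(\ell)_\kappa}$.

Every gauge that represents $C$ together with $\psi_C$ equals $\varphi_C(C(\psi_C(x)))$ near the origin. By homogeneity it is unique, so $(\ell)_\kappa=\ell_C$. The converse implication was noted in Section 2.2. ∎

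For $d=2$, the pair $(\psi_C,\ell_C)$ corresponds to the transformed generator and transformed Pickands function of [7]. The next example shows that Corollary 2 has no analogue in higher dimensions.

**Example 3.** For $d\ge3$, let

$$\ell(x)=x_1+(x_2^2+\dots+x_d^2)^{1/2},\qquad\psi(r)=(1+r/2)e^{-r}.$$

With $t=x_2^2+\dots+x_d^2$, we have

$$-\partial_1\psi(\ell(x))=\tfrac12e^{-x_1}\big(x_1e^{-\sqrt t}+(1+\sqrt t)e^{-\sqrt t}\big).$$

This is completely monotone in $t$, because $e^{-\sqrt t}$ is completely monotone and $(1+\sqrt t)e^{-\sqrt t}$ has derivative $-\frac12e^{-\sqrt t}$. So $C_{\psi,\ell}$ is a copula with positive density for every $d$. Yet $\psi'''(r)=\frac12(1-r)e^{-r}$, so $\psi$ is not even $3$-monotone.

No other parametrization removes this defect. By Theorem 5, every representation consists of $\psi(cr^\alpha)$ and $(\ell)_\alpha$. For $\alpha<1$, the margin $(x_1^\alpha+x_2^\alpha)^{1/\alpha}$ is not convex, so $(\ell)_\alpha$ is not an stdf. For $\alpha>1$, the generator has slope $0$ at the origin and is not convex.

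We can now describe the Archimax class in terms of the copula alone. If $C$ satisfies (10), put $T_c(u)=\psi_C(c\,\varphi_C(u))$ for $c\ge1$. For extreme-value copulas these maps are powers of $u$, so (12) below generalizes max-stability.

**Theorem 6.** *A copula $C\ne M$ is Archimax if and only if it satisfies (10) and*

$$C\big(T_c(u_1),\dots,T_c(u_d)\big)=T_c\big(C(u)\big)\qquad\text{for all }u\in[0,1]^d\text{ and }c\in\{2,3\}.\tag{12}$$

*Proof.* For $c\ge1$ and $r\geq0$ we have $T_c(\psi_C(r))=\psi_C(cr)$. Necessity therefore follows from Theorem 5.

For sufficiency, put $\Lambda(x)=\varphi_C(C(\psi_C(x)))$ and $r_0=\varphi_C(0)\le\infty$. Then (12) gives

$$\Lambda(cx)=\min\{c\Lambda(x),r_0\},\qquad c\in\{2,3\}.\tag{13}$$

The set $O=\{\Lambda<r_0\}$ is a relatively open neighbourhood of the origin. Define $\ell(x)=2^n\Lambda(2^{-n}x)$ for any $n\geq0$ with $2^{-n}x\in O$. By (13), this does not depend on $n$, and $\Lambda=\min\{\ell,r_0\}$.

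The function $\ell$ is continuous and non-decreasing, with $\ell(e_i)=1$ and $\ell(cx)=c\ell(x)$ for $c\in\{2,3\}$. The numbers $2$ and $3$ generate a dense multiplicative subgroup of $(0,\infty)$, so $\ell$ is a gauge. Thus $C=C_{\psi_C,\ell}$, and Theorem 4 shows that $C$ is Archimax. ∎

## 6. Convergence and estimation of multivariate Archimax copulas

For $U\sim C$, let $K_C(u_1,\cdot)$ be a regular conditional distribution of $(U_2,\dots,U_d)$ given $U_1=u_1$. The choice of the first coordinate is immaterial. The following theorem extends [7, Theorem 2] to every dimension.

**Theorem 7.** *For $C,C_1,C_2,\ldots\in\mathcal C^d_{am}\setminus\{M\}$, the following assertions are equivalent:*

1. *$d_\infty(C_n,C)\to0$.*
2. *$\psi_{C_n}\to\psi_C$ uniformly and $\ell_{C_n}\to\ell_C$ locally uniformly.*
3. *$K_{C_n}(u_1,\cdot)\to K_C(u_1,\cdot)$ weakly for almost every $u_1$.*

*Proof.* Write $\psi_n,\varphi_n,\ell_n$ for the functions associated with $C_n$, and $\psi,\varphi,\ell$ for those associated with $C$.

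*1 implies 2.* Uniform convergence of copulas implies weak convergence of their Kendall distributions [10, Proposition 5]. Hence $F^*_{C_n}\to F^*_C$ weakly. If $t_n\to t\in(0,1)$, then

$$\liminf_n F^*_{C_n}(t_n)\ge F^*_C(t-)>t.$$

So the integrands in (11) are uniformly bounded on compact subsets of $(0,1)$. Dominated convergence gives $\varphi_n\to\varphi$ on $(0,1]$. By monotonicity and continuity, this convergence is locally uniform, and $\psi_n\to\psi$ uniformly. For $x$ near the origin and large $n$, we have $\ell_n(x)=\varphi_n(C_n(\psi_n(x)))$, which converges uniformly to $\ell(x)$. Homogeneity extends this to all bounded sets.

*2 implies 3.* By Theorem 4, there is one $\alpha$ for which $(\ell)_\alpha$ and all $(\ell_n)_\alpha$ are convex. The functions $\psi,\varphi,\psi_n,\varphi_n$ are convex as well.

For almost every $u\in(0,1)^d$, the function $\varphi$ is differentiable at $u_1$, $\ell$ is differentiable at $\varphi(u)$, and $\psi$ is differentiable at $\ell(\varphi(u))$. Indeed, $\varphi$ is locally bi-Lipschitz, $\ell$ is locally Lipschitz and has null level sets, and $\psi$ has only countably many corners. The same holds simultaneously for all $n$.

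If finite convex functions $f_n$ converge to $f$ on an open convex set and $z_n\to z$ in this set, then $\nabla f_n(z_n)\to\nabla f(z)$ whenever these gradients exist [22, Theorem 24.5]. The chain rule thus gives $\partial_1C_n\to\partial_1C$ almost everywhere.

We have $K_C(u_1,[0,v])=\partial_1C(u_1,v)$ almost everywhere, and likewise for $C_n$. By Fubini's theorem, for almost every $u_1$ the conditional distribution functions converge at almost every $v$. This implies weak convergence.

*3 implies 1.* Integrating over $u_1$ gives weak convergence of the joint laws. For copulas this is uniform convergence. ∎

For Archimedean copulas, the corresponding result holds even with $d-1$ conditioning coordinates [15]. In $\mathcal C^d_{am}$ it fails for two, already among extreme-value copulas.

**Example 4.** Let $\beta_n(t)$ be the $n$-th binary digit of $t$, and define the stdfs

$$\ell_n(x)=2\int_0^1\max\{x_1t,\ x_2(1-t),\ x_3\beta_n(t)\}\,\mathrm dt.$$

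They converge to the stdf obtained by replacing $\beta_n(t)$ with an independent fair coin, so their extreme-value copulas converge uniformly. Let $Y^n$ have survival function $e^{-\ell_n}$. The pair $(Y^n_1,Y^n_2)$ has a positive density $f$ that does not depend on $n$.

Put $t^*=x_2/(x_1+x_2)$. For almost every $(x_1,x_2)$ and all $x_3>\max\{x_1,x_2\}$, differentiation gives

$$\mathbb P(Y^n_3>x_3\mid Y^n_1=x_1,Y^n_2=x_2)=\frac{e^{-\ell_n(x)}}{f(x_1,x_2)}\left(\partial_1\ell_n(x)\,\partial_2\ell_n(x)+\frac{2x_1x_2\,(1-\beta_n(t^*))}{(x_1+x_2)^3}\right).$$

The derivative $\partial_1\ell_n(x)=2\int_{t^*}^1t(1-\beta_n(t))\,\mathrm dt$ converges, and so does $\partial_2\ell_n(x)$. For irrational $t^*$, however, $\beta_n(t^*)$ takes both values infinitely often. The conditional distributions therefore fail to converge at almost every point. Appending independent coordinates gives counterexamples for every number of conditioning coordinates between $2$ and $d-1$.

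We close with a consequence for estimation. Consider a stationary ergodic sequence with continuous margins and copula $C\in\mathcal C^d_{am}\setminus\{M\}$, and let $\hat C_n$ be its empirical copula. Fix a dense sequence in $\mathcal C^d_{am}\setminus\{M\}$. Let $C_n^*$ be its first element whose uniform distance from $\hat C_n$ is within $1/n$ of the infimum.

**Corollary 4.** *With probability one, $(C_n^*)$ converges to $C$ in all three senses of Theorem 7.*

*Proof.* We have $d_\infty(C^*_n,C)\le2d_\infty(\hat C_n,C)+1/n$. The right-hand side tends to $0$ almost surely by the ergodic theorem. ∎

Thus consistent estimation of $\psi_C$, $\ell_C$ and $K_C$ within the Archimax class requires no moment, tail or uniform integrability assumption. Unlike the estimators in [7], $C_n^*$ is defined by a projection onto the whole class, and we make no claim about computing it efficiently.

## Appendix A. Proof of Theorem 4

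A general gauge has no shock representation, so we construct a substitute for Lemma 2. Put

$$g(t)=\psi(e^{-t})\quad(t\in\mathbb R),\qquad L(s)=-\log\ell(e^{-s})\quad(s\in\mathbb R^d).$$

Then $g$ and $g\circ L$ are continuous distribution functions, and $L(s+t\mathbf 1)=L(s)+t$. Write $\partial=\partial_1\cdots\partial_d$.

**Step 1: the mixed derivatives of $L$ are non-negative.** For each $t$, the function $g(L+t)$ is a translate of $g\circ L$. Its mixed differences in any non-empty set $B$ of coordinates are therefore non-negative. Since

$$L(s)=\int_{\mathbb R}\big(g(L(s)+t)-g(t)\big)\,\mathrm dt,$$

the same is true of $L$.

**Step 2: a chain rule.** Let $L_m$ be mollifications of $L$ that converge locally uniformly to $L$. They satisfy $\partial_BL_m\ge0$ and $L_m(s+t\mathbf 1)=L_m(s)+t$. For smooth $h$,

$$\partial(h\circ L_m)=\sum_{k=1}^dh^{(k)}(L_m)\,c_{k,m},\qquad c_{k,m}=\sum_{|\pi|=k}\ \prod_{B\in\pi}\partial_BL_m\ge0.$$

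Take $h=\exp$. The integral of the left-hand side over a bounded box is a mixed difference of $e^{L_m}$, so it is bounded in $m$. Hence the measures $c_{k,m}(s)\,\mathrm ds$ are uniformly bounded on compact sets. Along a subsequence they converge vaguely to Radon measures $c_k\ge0$, and

$$\partial(h\circ L)=\sum_{k=1}^dh^{(k)}(L)\,c_k\qquad\text{for every smooth }h.$$

Each $c_k$ is invariant under translation by multiples of $\mathbf 1$. In the coordinates $t=L(s)$ and $z=s-t\mathbf 1$, it therefore has the form $\mathrm dt\,\gamma_k(\mathrm dz)$. Put $\gamma=\sum_k\gamma_k$ and $q_k=\mathrm d\gamma_k/\mathrm d\gamma$, so that $q(z)\in\Delta$. For smooth $h$ we obtain

$$\partial(h\circ L)\ge0\iff\sum_kq_k(z)\,h^{(k)}\ge0\text{ on }\mathbb R\text{ for $\gamma$-almost every }z.\tag{14}$$

**Step 3: $q_1$ is bounded away from zero.** Let $\tilde g=g*\eta_1$, and consider the compact set

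$$\mathcal Q(g)=\Big\{q\in\Delta:\ \sum_kq_k\tilde g^{(k)}\ge0\text{ on }\mathbb R\Big\}.$$

Since $\tilde g\circ L$ is a mixture of translates of $g\circ L$, (14) gives $q(z)\in\mathcal Q(g)$ for $\gamma$-almost every $z$.

The functions $\tilde g^{(k)}=\eta_1^{(k-1)}*\mathrm dg$ are integrable. Their integral is $1$ for $k=1$ and $0$ for $k\ge2$. Suppose that $q\in\mathcal Q(g)$ has $q_1=0$. Then the non-negative function $\sum_kq_k\tilde g^{(k)}$ has integral zero, so it vanishes. Its Fourier transform is a non-zero polynomial times the characteristic function of the density $\tilde g'$. This product does not vanish identically, which is a contradiction. Hence

$$\delta(g):=\min\{q_1:q\in\mathcal Q(g)\}>0.$$

If distribution functions $g_n$ converge pointwise to $g$, then $\tilde g_n^{(k)}=\eta_1^{(k)}*g_n\to\tilde g^{(k)}$ pointwise. Every limit point of a sequence $q^n\in\mathcal Q(g_n)$ thus lies in $\mathcal Q(g)$. Consequently $\inf_n\delta(g_n)>0$.

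**Step 4: a Gumbel distribution function satisfies (14).** Let $\alpha\ge1$, $y=e^{-t/\alpha}$ and $h(t)=e^{-y}$. By induction,

$$h^{(k)}(t)=\alpha^{-k}\,y\,P_k(y)\,e^{-y},$$

where $P_k$ is a monic polynomial of degree $k-1$ that does not depend on $\alpha$. Choose $A\ge1$ with $P_k\ge-A$ on $[0,\infty)$ for all $k\le d$. For $q\in\mathcal Q(g)$,

$$\sum_kq_kh^{(k)}(t)\ge\frac{ye^{-y}}\alpha\Big(\delta(g)-\frac A\alpha\Big).$$

The right-hand side is non-negative when $\alpha\ge A/\delta(g)$. By (14), $\partial(h\circ L)\ge0$ for such $\alpha$.

Substituting $e^{-s}=x^\alpha$ turns $h\circ L$ into $\exp(-(\ell)_\alpha(x))$. This function is therefore $d$-decreasing, so it is a survival function and $(\ell)_\alpha$ is an stdf. The assertion about sequences follows from the last part of Step 3. ∎

## Appendix B. The Hüsler–Reiss model

Let $W_i=\exp(Z_i-\frac12\operatorname{Var}Z_i)$, where $Z$ is a nondegenerate centred Gaussian vector. We show that $e_d\notin\mathcal P_\ell$. The construction (9) with $k=d$ then proves the claim in Example 2.

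We have $\partial_i\ell(x)=\mathbb E[W_i\mathbf 1_{\{x_iW_i>x_jW_j\text{ for all }j\ne i\}}]$. Exponential tilting turns this into

$$\partial_i\ell(x)=\mathbb P\big(\xi^i_j<\log(x_i/x_j)\text{ for all }j\ne i\big)$$

for a nondegenerate Gaussian vector $\xi^i$. In particular, $\ell$ is smooth on $(0,\infty)^d$, $\partial_i\ell>0$, and $\partial_i\partial_j\ell\le0$ for $j\ne i$.

Fix $x>0$ with $\ell(x)=1$. Let $x_i$ be a smallest coordinate and put $m=\max_j\log(x_j/x_i)$. Let $f(t)$ be the value of $\log\partial_i\ell$ after replacing $x_i$ by $e^tx_i$. Gaussian distribution functions are log-concave, so $f$ is concave.

Gaussian tail bounds give constants $c>0$ and $T\ge1$, depending only on the model, such that $f(0)\le-c(1+m)$ and $f(m+T)\ge-c/2$. By concavity,

$$f'(0)\ge\frac{c(m+1/2)}{m+T}\ge\frac c{2T}.$$

On the other hand, Euler's identity gives $\sum_jx_j\partial_i\partial_j\ell=0$ and $x_j\partial_j\ell\le1$. With the notation of Remark 1,

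$$f'(0)=\frac{x_i\,\partial_i^2\ell}{\partial_i\ell}=\sum_{j\ne i}\frac{-x_j\,\partial_i\partial_j\ell}{\partial_i\ell}\le\sum_{j\ne i}\frac{-\partial_i\partial_j\ell}{\partial_i\ell\,\partial_j\ell}\le\frac{b_{d-1}(x)}{b_d(x)}=(d-1)\frac{p_{d-1}(x)}{p_d(x)}.$$

So $p_{d-1}/p_d$ is bounded away from $0$, and $e_d\notin\mathcal P_\ell$. ∎
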